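\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Smaller subgraphs of minimum degree $k$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2017 Mousset, Noever and \v{S}kori\'c showed that if $k\geq 2$ and a graph has
$n\geq k+1$ vertices and $(k-1)(n-k+2)+\binom{k-2}{2}+1$ edges, then some subgraph of
minimum degree at least $k$ omits $\Omega_k(n/\log n)$ vertices. Sauermann improved this
to $\Omega(n/k^3)$, confirming a conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp.
We give a short, self-contained proof of both results, which yields the stronger bound
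$n/(40k^{5/2})$.
\end{abstract}

\section{Introduction}

For $k\geq 2$, a graph with $n\geq k-1$ vertices and at least
\[ t_k(n)\coloneqq (k-1)(n-k+2)+\binom{k-2}{2}=(k-1)n-\binom k2+1 \]
edges always has a (non-empty) subgraph of minimum degree at least $k$. Indeed, the bound
on the number of edges survives the deletion of a vertex of degree at most $k-1$, and such
deletions must stop before only $k-1$ vertices are left, because
$t_k(k-1)=\binom{k-1}{2}+1$. The subgraph may have to use all $n$ vertices, as it does in
the join of $K_{k-2}$ and $C_{n-k+2}$. One more edge was expected to change this:

\begin{conjecture}[Erd\H{o}s, Faudree, Rousseau, Schelp~\cite{EFRS}]\label{conj}
For each $k\geq 2$ there is an $\epsilon_k>0$ such that $t_k(n)+1$ edges on $n\geq k+1$
vertices force a subgraph of minimum degree at least $k$ that omits at least
$\epsilon_k n$ vertices.
\end{conjecture}

The same authors proved that $\lfloor\sqrt{n/(6k^3)}\rfloor$ vertices can be omitted. The
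next result, stated here with the constant of its arXiv version, came within a logarithm
of the conjecture.

\begin{theorem}[Mousset, Noever, \v{S}kori\'c~\cite{MNS}]\label{thm:mns}
If $k\geq 2$ and $G$ has $n\geq k+1$ vertices and $t_k(n)+1$ edges, then some subgraph of
$G$ of minimum degree at least $k$ omits at least $n/(4(k+1)^5\log_2 n)$ vertices.
\end{theorem}

Sauermann~\cite{Sau} then proved Conjecture~\ref{conj} with $\epsilon_k=\Omega(k^{-3})$, by
a considerably longer argument that strengthens and iterates the main lemma of~\cite{MNS}.
We know of no other proofs of Theorem~\ref{thm:mns}. Using ideas from all three papers,
credited where they occur, we give a short proof of the following:

\begin{theorem}\label{thm:main}
If $k\geq 2$ and $G$ has $n\geq k-1$ vertices and at least $t_k(n)+1$ edges, then some
subgraph of $G$ of minimum degree at least $k$ omits at least $n/(40k^{5/2})$ vertices.
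\end{theorem}

This contains Theorem~\ref{thm:mns} for all $k$ and $n$, since $(k+1)^2\geq 4k$ gives
$4(k+1)^5\log_2 n\geq 128k^{5/2}$. It also improves the dependence on $k$ in Sauermann's
bound. The proof relies on no outside result.

We write $V(G)$ for the vertex set of $G$, $e_G$ for its number of edges, $\delta(G)$ for
its minimum degree, and $V_k(G)$ for the set of its vertices of degree exactly $k$. For
disjoint vertex sets $X$ and $Y$, the number of edges between them is $e(X,Y)$. Two sets
are \emph{separated} if they are disjoint and no edge joins them.

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be a counterexample with the fewest vertices, and put
$s\coloneqq n/(40k^{5/2})$. We have $n\geq k$, since $k-1$ vertices cannot carry enough
edges. After deleting edges, we may assume that $e_G=t_k(n)+1\leq kn$. As $G$ is a
counterexample,
\begin{equation}\label{eq:small}
\text{if $G-X$ has a subgraph of minimum degree at least $k$, then $|X|<s$.}
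\end{equation}
Define the \emph{cost} $c(X)$ of a set $X\subseteq V(G)$ to be the number of edges meeting
$X$, minus $(k-1)|X|$. Thus $c(\{v\})=\deg(v)-k+1$, and for disjoint $X$ and $Y$,
\begin{equation}\label{eq:add}
c(X\cup Y)=c(X)+c(Y)-e(X,Y).
\end{equation}
The use of minimality in the next claim is taken from~\cite[Claim~2.1]{Sau}.

\begin{claim}\label{claim:cost}
Let $X\subseteq V(G)$.
\begin{enumerate}[(i)]
\item If $1\leq |X|\leq n-k+1$, then $c(X)\geq 1$, and equality implies $|X|<s$.
\item In every case, $c(X)\geq -k^2/2$.
\end{enumerate}
\end{claim}

\begin{proof}
The graph $G-X$ has $n'=n-|X|$ vertices and $t_k(n')+1-c(X)$ edges. In (i) we have
$k-1\leq n'<n$. If $c(X)\leq 0$, then the theorem applies to $G-X$, and the resulting
subgraph shows that $G$ is no counterexample. If $c(X)=1$, then $G-X$ has $t_k(n')$ edges
and hence a subgraph of minimum degree at least $k$, so \eqref{eq:small} applies. For (ii),
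only the case $n'\leq k-2$ remains. There $e_{G-X}\leq (k-1)n'$, which gives
$c(X)\geq 2-\binom k2$.
\end{proof}

Call $X$ \emph{tight} if $c(X)=1$ and $|X|<s$. By Claim~\ref{claim:cost}~(i), we have
$\delta(G)\geq k$, and each vertex of degree $k$ forms a tight set. Fix a partition of
$V(G)$ into as few parts as possible such that each part is a single vertex or a tight
set. We call the parts \emph{pieces} and the tight parts \emph{blocks}. Every piece has
positive cost, and every vertex of degree $k$ lies in a block. Blocks play the role of the
maximal good sets of~\cite{MNS}.

\begin{definition}[Closed set]
A union $X$ of pieces is \emph{closed} if $e(X,P)<c(P)$ for every piece $P$ outside $X$.
\end{definition}

In particular, the empty set is closed, and a closed set is separated from every block
that it does not contain.

\begin{claim}\label{claim:closed}
Every block is closed, and every closed set $X\neq V(G)$ satisfies $|X|<s$.
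\end{claim}

\begin{proof}
Suppose that $e(B,P)\geq c(P)$ for a block $B$ and another piece $P$. Then
$c(B\cup P)\leq 1$ by~\eqref{eq:add}. As $s>|B|\geq 1$, we also have
$|B\cup P|<2s\leq n/k\leq n-k+1$. So $B\cup P$ is tight by Claim~\ref{claim:cost}~(i),
contrary to the choice of the partition.

Now delete a closed set $X\neq V(G)$. A remaining vertex $v$ loses no neighbors if it lies
in a block, and at most $c(\{v\})-1=\deg(v)-k$ neighbors otherwise. Hence
$\delta(G-X)\geq k$, and \eqref{eq:small} applies.
\end{proof}

Our plan is to show that the blocks cover few vertices by packing many of them into a
small number of closed sets. In~\cite{MNS}, a single set is removed, made of good sets of
about equal size; the choice of this size loses the logarithm. Sauermann~\cite{Sau} had
the idea of growing several removable sets at once, working from large good sets to small
ones while controlling the cost. Both arguments handle a whole dyadic class of good sets
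in one step, by means of a lemma about all suitable supergraphs of a degenerate graph
(\cite[Lemma~2.7]{MNS} and \cite[Lemma~3.1]{Sau}). We keep Sauermann's idea but add just one
block at a time. Then no dyadic classes are needed, and it is enough to know when
\emph{two} closed sets can be merged.

\begin{claim}\label{claim:merge}
Let $A_1,\dots,A_m$ be pairwise separated closed sets, possibly empty, of total cost $C$.
For all but at most $2kC+k^3$ pairs $\{x,y\}$ of distinct indices, there is a closed set
$Z\supseteq A_x\cup A_y$ that has cost at most $c(A_x)+c(A_y)$ and is separated from every
$A_z$ with $z\notin\{x,y\}$.
\end{claim}

We prove this in Section~\ref{sec:merge}, after deducing the theorem from it. Let
$r\coloneqq\lceil 4k^{3/2}\rceil$, so that $5k\leq r\leq 5k^{3/2}$ and $k^3\leq r^2/16$.

\begin{claim}\label{claim:few}
The blocks cover at most $3rs$ vertices. In particular, $|V_k(G)|\leq 3rs$.
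\end{claim}

\begin{proof}
We maintain pairwise separated closed sets $X_1,\dots,X_r\neq V(G)$, all empty at first.
A block is \emph{free} if it lies in none of them. We proceed in rounds $q=r,r+1,\dots$,
ensuring that $\sum_j c(X_j)\leq q$ at the start of round $q$.

If fewer than $q$ blocks are free at that point, we stop. Otherwise, apply
Claim~\ref{claim:merge} to $X_1,\dots,X_r$ together with the $q$ largest free blocks. These
sets are closed and pairwise separated, and their total cost is at most $2q$, so there are
at most $4kq+k^3<rq$ exceptional pairs. Hence some $X_j$ and one of the $q$ blocks, say
$B_q$, form a pair that is not exceptional. Replace $X_j$ by the resulting set $Z$. The
total cost rises by at most one, and $Z\neq V(G)$ because $Z$ misses the other $q-1$
blocks. Each round reduces the number of free blocks, so the process ends.

At the end, $W\coloneqq X_1\cup\dots\cup X_r$ has at most $rs$ vertices by
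Claim~\ref{claim:closed}. Let $F_1,\dots,F_f$ be the blocks that are still free, from
largest to smallest. If $r\leq q\leq f$, then round $q$ was completed, and
$F_1,\dots,F_q$ were free in that round, so $|F_q|\leq |B_q|$. The $B_q$ are distinct
blocks inside $W$. The number of vertices in blocks is therefore at most
\[ |W|+\sum_{q<r}|F_q|+\sum_{q\geq r}|F_q|\leq |W|+rs+|W|\leq 3rs. \qedhere \]
\end{proof}

A graph with so few vertices of degree $k$ is easy to shrink, as was already shown
in~\cite[Lemma~4]{EFRS}. Here is the argument in our setting. Let $L$ be the set of
vertices of degree at most $3k$. The numbers $\deg(v)-k$ are non-negative and sum to at
most $kn$, so $|L|\geq n/2$. Choose a maximal $X\subseteq L$ such that $G-X$ is non-empty
and $\delta(G-X)\geq k$. Then $|X|<s$ by~\eqref{eq:small}. Every vertex of $V_k(G-X)$ lies
in $V_k(G)$ or has a neighbor in $X$, whence $|V_k(G-X)|\leq 3rs+3ks$. By the maximality
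of $X$, every vertex of $L\setminus X$ has a neighbor in $V_k(G-X)$. Thus
\[ \frac n2\leq |L|\leq |X|+k\,|V_k(G-X)|\leq (1+3kr+3k^2)s\leq 19k^{5/2}s=\frac{19n}{40}. \]
This contradiction proves Theorem~\ref{thm:main}, given Claim~\ref{claim:merge}.

\subsection{Proof of Claim~\ref{claim:merge}}\label{sec:merge}

As in~\cite{MNS}, we remove all the given sets, peel what is left, and charge the
conflicts to missing edges. For pairs, this can be done by a direct count.

Start with $U_0\coloneqq A_1\cup\dots\cup A_m$. As long as $U_{i-1}$ is not closed, choose
a piece $P_i$ outside it with
\[ a_i\coloneqq e(U_{i-1},P_i)-c(P_i)\geq 0, \]
and set $U_i\coloneqq U_{i-1}\cup P_i$. Call the $c(P_i)+a_i$ edges from $U_{i-1}$ to $P_i$
the \emph{incoming} edges of $P_i$. The process ends with a closed set $U$, possibly all
of $V(G)$. By~\eqref{eq:add} we have $c(U_0)=C$ and $c(U_i)=c(U_{i-1})-a_i$, so
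Claim~\ref{claim:cost}~(ii) gives
\begin{equation}\label{eq:total}
\sum_i a_i=C-c(U)\leq C+k^2/2.
\end{equation}

For each pair $p=\{x,y\}$, build a set $Z_p$ as follows. Begin with $A_x\cup A_y$, go
through $P_1,P_2,\dots$ in order, and add $P_i$ exactly when \emph{all} its incoming edges
come from the set built so far. Let $Y_p$ be the union of the added pieces. Adding $P_i$
changes the cost by $-a_i$, so $c(Z_p)\leq c(A_x)+c(A_y)$. Also, $Z_p$ is separated from
each $A_z$ with $z\notin p$, because an edge from $A_z$ to $P_i$ is incoming and prevents
$P_i$ from being added. It therefore suffices to count the pairs $p$ for which $Z_p$ is
not closed.

The sets $Y_p$ are pairwise disjoint. Indeed, suppose that $p\neq p'$ and that $P_i$ is the
first piece in $Y_p\cap Y_{p'}$. Then all incoming edges of $P_i$ come from
$Z_p\cap Z_{p'}\cap U_{i-1}$, which is either empty or a single $A_z$. But this set is
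closed, so it sends fewer than $c(P_i)$ edges to $P_i$, a contradiction.

If $Z_p$ is not closed, then some piece $P$ outside $Z_p$ has $e(Z_p,P)\geq c(P)$; we say
that $P$ \emph{spoils} $p$. Such a piece lies in $U$, because $U$ is closed and contains
$Z_p$. It does not lie in $U_0$, because $Z_p$ is separated from $U_0\setminus Z_p$. So it
is one of the $P_i$. By~\eqref{eq:total}, we are done once we show that each $P_i$ spoils
at most $2ka_i$ pairs.

Suppose that $P_i$ spoils $p=\{x,y\}$. A later piece adjacent to $P_i$ cannot have been
added to $Z_p$, so all edges from $Z_p$ to $P_i$ are incoming edges of $P_i$. There are at
least $c(P_i)$ of them, which has two consequences:
\begin{enumerate}[(a)]
\item At most $a_i$ incoming edges of $P_i$ come from outside $Z_p$. At least one does,
since $P_i$ was not added, and so $a_i\geq 1$.
\item The piece $P_i$ has an incoming edge from $Y_p$, or else from both $A_x$ and $A_y$,
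since each of these two closed sets sends fewer than $c(P_i)$ edges to $P_i$.
\end{enumerate}
Let $\alpha$ be the number of sets $A_z$, and $\beta$ the number of sets $Y_{p'}$, from
which $P_i$ has an incoming edge. These $\alpha+\beta$ sets are disjoint, and all but at
most three of them lie outside $Z_p$. By (a), we get $\alpha+\beta\leq a_i+3\leq 4a_i$.

Moreover, $\alpha\leq k+1$. For if $P_i$ is a block, then $\alpha=0$, as the $A_z$ are
closed. Otherwise $P_i=\{v\}$ and $e(Z_p,P_i)\geq\deg(v)-k+1$, so $v$ has at most $k-1$
neighbors outside $Z_p$, and is adjacent to at most $k-1$ sets $A_z$ with $z\notin p$.

Since (b) holds for every pair spoiled by $P_i$, the number of these pairs is at most
\[ \beta+\binom{\alpha}{2}\leq \frac k2\,(\alpha+\beta)\leq 2ka_i. \]
This proves Claim~\ref{claim:merge}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{EFRS}
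P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp.
\newblock Subgraphs of minimal degree $k$.
\newblock \emph{Discrete Math.}, 85(1):53--58, 1990.

\bibitem{MNS}
F.~Mousset, A.~Noever, and N.~\v{S}kori\'c.
\newblock Smaller subgraphs of minimum degree $k$.
\newblock \emph{Electron. J. Combin.}, 24(4):\#P4.9, 2017. arXiv:1703.00273.

\bibitem{Sau}
L.~Sauermann.
\newblock A proof of a conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp on subgraphs
of minimum degree $k$.
\newblock \emph{J. Combin. Theory Ser. B}, 134:36--75, 2019. arXiv:1705.09979.

\end{thebibliography}

\end{document}
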